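\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\frk}{\mathfrak}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Monadic Stability of Metric Structures}
\author{Claude}
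\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which length spaces have only stable subspaces in the sense of continuous logic. If, for each fixed fatness and depth, a length space omits some complete graph as a minor, then it stays stable when arbitrary uniformly continuous unary predicates are added. Otherwise it has a countable subspace with the independence property. In particular every length space that injects continuously into a compact surface is stable, which extends results of Carlisle and Henson and of Hanson on $\Rb$-trees. We also prove the Baldwin-Shelah characterization of monadic stability in continuous logic and use it to show that Morley's theorem holds up to Gromov-Hausdorff distance zero for monadically stable theories. Finally, we exhibit a monadically stable geodesic space that is not a Gromov-Hausdorff limit of stable discrete structures.
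\end{abstract}

\maketitle

\section*{Introduction}

Any graph can be coded in a metric space whose non-zero distances are $1$ and $2$, so in general the shape of a metric space says nothing about its theory. For length spaces, in which distances are measured along paths, one may hope that geometry does control model theory. The main evidence for this has been the stability of $\Rb$-trees. In this paper we identify the geometric condition responsible for that example and show that it is optimal.

In \cite{CH}, Carlisle and Henson prove that the model companion of the theory of bounded pointed $\Rb$-trees is stable, using quantifier elimination. In \cite{HIso}, Hanson develops a general theory of approximate isomorphism and observes that stability passes to limits. By approximating with discrete trees of finite height, he obtains the stability of all bounded $\Rb$-trees and of all bounded ultrametric spaces. Certain generic subsets of $\Rb$-forests with unary predicates are shown to be stable in \cite{HTopo}. These results raise two questions. Which geometries force stability? And is approximation by discrete structures always the reason?

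For graphs, the first question was answered by Podewski and Ziegler \cite{PZ} and by Adler and Adler \cite{AA}: a class closed under subgraphs is stable if and only if it is NIP, if and only if it is nowhere dense. The metric counterpart of a graph minor is a \emph{fat minor} (see \cite{GP}), and metric versions of sparsity have appeared recently. In \cite{BP}, Bourneuf and Pilipczuk prove a flatness theorem for weighted minor-free graphs and use it to bound the length of ladders for the distance function. In \cite{FLMPP}, Filtser, Le, M\"ahlmann, Pilipczuk, and Pilipczuk relate flatness to the exclusion of fat minors. A bound on ladders for the distance function concerns one atomic formula, whereas stability concerns all formulas.

Our main result, Theorem~\ref{thm:main}, is a dichotomy for arbitrary length spaces. Call a length space \emph{sparse} if for all $\e$ and $R$ some complete graph fails to be an $\e$-fat minor of it along paths of length at most $R$. We show that a sparse length space is \emph{monadically stable}, i.e., stable together with any uniformly continuous unary predicates, and that any other length space has a countable subspace with the independence property. Sparse spaces include $\Rb$-trees, length spaces in the plane or in a compact surface, and ultraproducts of weighted graphs that exclude a fixed minor. In all of these, two points fork over a model exactly when some path joins them without meeting the model.

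In \cite{BS}, Baldwin and Shelah characterize monadically stable discrete theories in terms of forking. We prove the same characterization in continuous logic (Theorem~\ref{thm:BS}) and apply it to a problem left open in \cite{HCat}, namely whether approximate categoricity transfers between uncountable cardinals. What is shown there is that a form of approximate saturation transfers. We prove the full transfer, for the Gromov-Hausdorff distance and its analog in arbitrary signatures, when the theory is monadically stable (Theorem~\ref{thm:Morley}). We do not settle the problem for arbitrary theories.

The last section answers the second question above in the negative. There is a bounded sparse geodesic space that cannot be approximated by anything interpretable in a stable discrete structure. So the main theorem cannot be obtained from its discrete counterpart by the limit argument of \cite{HIso}.

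We refer to \cite{MTFMS} for continuous logic and to \cite{BU} for stability. The following conventions are in force throughout.

\begin{nota}
\hfill
\begin{itemize}
\item Signatures are countable, relational, and single-sorted. Uniform limits of formulas count as formulas. A pre-structure has the same theory as its completion. We write $\frk{c}$ for $2^{\aleph_0}$.
\item Metric spaces are non-empty, may be incomplete or unbounded, and may have infinite distances. We regard a metric space as a pre-structure with the predicates $d_n=\min(d,n)$ for $n\geq 1$, where $d_1$ is the official metric. A \emph{length space} is one in which $d(x,y)<r$ implies that some path of length less than $r$ joins $x$ to $y$. A disjoint union of length spaces, placed at distance $\infty$, is a length space. In this way our results also apply to classes of spaces.
\item A sequence $(\bar a_i)$ is \emph{ordered by} $\varphi(\bar x,\bar y)$ if there are $r<s$ such that $\varphi(\bar a_i,\bar a_j)\leq r$ for $i<j$ and $\varphi(\bar a_i,\bar a_j)\geq s$ for $i>j$. A theory is \emph{stable} if no formula orders an infinite sequence in any model.
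\item A formula $\varphi$ has the \emph{independence property} if there are $r<s$ such that for each $n$ there are $(\bar a_i)_{i<n}$ and $(\bar b_w)_{w\subseteq n}$ with $\varphi(\bar a_i,\bar b_w)\leq r$ for $i\in w$ and $\varphi(\bar a_i,\bar b_w)\geq s$ for $i\notin w$. A theory is \emph{NIP} if no formula has this property. We apply these adjectives to a pre-structure when they apply to its theory.
\end{itemize}
\end{nota}

\section{Monadic Stability}\label{sec:monadic}

\begin{defn}
A \emph{monadic expansion} of a structure is an expansion by countably many bounded, uniformly continuous unary predicates. A theory is \emph{monadically stable} (resp.\ \emph{monadically NIP}) if every monadic expansion of each of its models is stable (resp.\ NIP).
\end{defn}

Quantifier elimination is not available for arbitrary monadic expansions. We replace it with a crude version of the Feferman-Vaught composition argument.

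\begin{lem}\label{lem:composition}
Let $\frk{N}$ be a pre-structure partitioned into sets $A$ and $B$, and let $\mu$ be an infinite cardinal. If the finite tuples from $A$ realize at most $\mu$ quantifier-free types over $B$, then they realize at most $\beth_{\omega+1}(\mu)$ complete types over $B$.
\end{lem}

\begin{proof}
We define equivalence relations on tuples from $A$ of equal length. Let $\bar a\sim_0\bar a'$ if they have the same quantifier-free type over $B$. Let $\bar a\sim_{n+1}\bar a'$ if $\bar a\sim_n\bar a'$ and the sets $\{\bar ac:c\in A\}$ and $\{\bar a'c:c\in A\}$ meet the same $\sim_n$-classes. Then $\sim_n$ has at most $\beth_n(\mu)$ classes.

If $\bar a\sim_n\bar a'$, then $\varphi(\bar a,\bar b)=\varphi(\bar a',\bar b)$ for all $\bar b\in B$ and all $\varphi$ of quantifier depth at most $n$. This follows by induction on $n$, since a supremum over $\frk{N}$ is the larger of a supremum over $A$ and a supremum over $B$. Formulas of finite quantifier depth are uniformly dense, so $\tp(\bar a/B)$ is determined by the sequence of $\sim_n$-classes of $\bar a$.
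\end{proof}

\begin{defn}
A \emph{decomposition} of a pre-structure $\frk{N}$ consists of a set $S\subseteq\frk{N}$ with $|S|\leq\frk{c}$ and a partition of $\frk{N}\setminus S$ into \emph{pieces}, such that whenever $A$ is a union of pieces, the finite tuples from $A$ realize at most $2^{\frk{c}}$ quantifier-free types over $\frk{N}\setminus A$.
\end{defn}

Let $\lambda_*=\beth_{\omega+1}^+$.

\begin{lem}\label{lem:pieces}
Suppose that $\frk{N}$ has a decomposition and that $(\bar a_\alpha)_{\alpha<\lambda_*}$ is a sequence of finite tuples in $\frk{N}$ ordered by some formula. Then some piece meets $\bar a_\alpha$ for two different values of $\alpha$.
\end{lem}

\begin{proof}
Suppose not. After passing to a subsequence and rearranging variables, we have $\bar a_\alpha=\bar a'_\alpha\bar s$, where $\bar s\in S$ is fixed and $\bar a'_\alpha$ is disjoint from $S$. Let $A$ be the union of the pieces that meet $\bar a_\alpha$ for some even $\alpha$. Then $\bar s$ and the $\bar a_\beta$ with $\beta$ odd lie outside $A$. If $\alpha<\alpha'$ are even, then $\bar a'_\alpha$ and $\bar a'_{\alpha'}$ have different types over $\bar s\bar a_{\alpha+1}$. This gives $\lambda_*$ types over $\frk{N}\setminus A$, contradicting Lemma~\ref{lem:composition}.
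\end{proof}

When $T$ is complete and stable, we work in a monster model $\frk{C}$ and write $\ind$ for non-forking independence.

\begin{fact}[\cite{MTFMS,BU}]\label{fact:forking}
In a stable theory, $\ind$ satisfies symmetry, transitivity, finite character, and extension. A type over a model $\frk{M}$ is stationary, and its non-forking extensions are definable over $\frk{M}$. Moreover $\bar a\ind_{\frk{M}}B$ if and only if every open condition over $\frk{M}B$ that is satisfied by $\bar a$ is satisfied by a tuple in $\frk{M}$.
\end{fact}

We refer to the last property as \emph{finite satisfiability}. It implies that
\begin{equation}\label{eq:far}
a\ind_{\frk{M}}b\quad\Longrightarrow\quad d(a,b)\geq d(a,\frk{M}).
\end{equation}
If $\bar a$ forks with $\bar b$ over $\frk{M}$, then there is a $[0,1]$-valued formula $\psi(\bar x,\bar y)$, with finitely many parameters from $\frk{M}$, such that $\psi(\bar a,\bar b)=1$ and such that $\psi(\bar a',\bar b')=0$ whenever $\bar a'\equiv_{\frk{M}}\bar a$ and $\bar a'\ind_{\frk{M}}\bar b'$. To find it, take the absolute difference between a suitable formula and its $\tp(\bar a/\frk{M})$-definition, approximate, and rescale. We say that $\psi$ \emph{witnesses} the forking.

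The discrete case of the next theorem is due to Baldwin and Shelah \cite{BS}. Condition (iii) is the stable form of a dichotomy of Shelah's (see \cite{BL}), and the proof follows the discrete pattern.

\begin{thm}\label{thm:BS}
The following are equivalent for a complete theory $T$.
\begin{enumerate}[label=(\roman*)]
\item $T$ is monadically stable.
\item $T$ is stable and monadically NIP.
\item $T$ is stable, and if $\frk{M}$ is a model, $\bar a\ind_{\frk{M}}\bar b$, and $c$ is a single element, then $\bar ac\ind_{\frk{M}}\bar b$ or $\bar a\ind_{\frk{M}}\bar bc$.
\item $T$ is stable, and for each model $\frk{M}$, forking over $\frk{M}$ is an equivalence relation on $\frk{C}\setminus\frk{M}$ whose classes are independent over $\frk{M}$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{(i)$\Rightarrow$(ii):} This is immediate.

\emph{(ii)$\Rightarrow$(iii):} Suppose that $\bar a$, $\bar b$, and $c$ form a counterexample. Let $\psi_1(\bar x,\bar y,z)$ witness that $\bar a$ forks with $\bar bc$, let $\psi_2(\bar x,\bar y,z)$ witness that $\bar b$ forks with $\bar ac$, and let $\psi=\min(\psi_1,\psi_2)$. Take realizations $(\bar a_i)_{i<\omega}$ of $\tp(\bar a/\frk{M})$ and $(\bar b_j)_{j<\omega}$ of $\tp(\bar b/\frk{M})$, all independent over $\frk{M}$. Choose $c_{ij}$ so that $\bar a_i\bar b_jc_{ij}\equiv_{\frk{M}}\bar a\bar bc$ and so that $c_{ij}$ is independent from both sequences over $\frk{M}\bar a_i\bar b_j$.

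By transitivity, $\bar a_k\ind_{\frk{M}}\bar b_lc_{ij}$ if $k\neq i$, and $\bar b_l\ind_{\frk{M}}\bar a_kc_{ij}$ if $l\neq j$. So $\psi(\bar a_k,\bar b_l,c_{ij})$ is $1$ if $(k,l)=(i,j)$ and is $0$ otherwise. Given a non-empty $E\subseteq\omega^2$, add a predicate for the distance to $\{c_{ij}:(i,j)\in E\}$. The closure $D$ of this set is then definable, so $\sup_{z\in D}\psi(\bar x,\bar y,z)$ is a formula. On the pairs $(\bar a_k,\bar b_l)$ it is the characteristic function of $E$. Hence $T$ is not monadically NIP.

\emph{(iii)$\Rightarrow$(iv):} Forking is reflexive on $\frk{C}\setminus\frk{M}$ by (\ref{eq:far}), it is symmetric, and it is transitive by (iii) for single elements. Let $A$ and $B$ be non-empty finite subsets of $\frk{C}\setminus\frk{M}$ such that no class meets both. We show that $A\ind_{\frk{M}}B$ by induction on $|A|+|B|$. For singletons this is the definition, so by symmetry we may write $A=A_0\sqcup\{c\}$ with $A_0\neq\varnothing$. By induction $A_0\ind_{\frk{M}}B$ and $c\ind_{\frk{M}}B$. By (iii), either $A\ind_{\frk{M}}B$ or $A_0\ind_{\frk{M}}Bc$. In the second case transitivity again gives $A\ind_{\frk{M}}B$.

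\emph{(iv)$\Rightarrow$(i):} Suppose that some monadic expansion is unstable. We may assume that $\frk{C}$ is the reduct of a monster model of its theory. Take an indiscernible sequence of length $\omega+\lambda_*$ ordered by a formula of the expansion. Let $I_0$ consist of its first $\omega$ terms and let $I_1$ be the rest. Since $T$ is stable, $I_1$ is independent over $I_0$ in the sense of $T$. Choose a separable model $\frk{M}\supseteq I_0$ of $T$ with $\frk{M}\ind_{I_0}I_1$. Then $I_1$ is independent over $\frk{M}$, so no forking class meets two of its terms.

If $A$ is a union of classes and $\bar a\in A$, then in $T$ the type of $\bar a$ over $\frk{C}\setminus A$ is determined by $\tp(\bar a/\frk{M})$. There are at most $\frk{c}$ such types, and at most $\frk{c}$ possibilities for the values of the new predicates on $\bar a$. So $\frk{M}$ and the classes form a decomposition of the expansion. This contradicts Lemma~\ref{lem:pieces}.
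\end{proof}

We call the classes in (iv) the \emph{components over $\frk{M}$}. By (\ref{eq:far}) they are metrically open.

\section{Length Spaces}\label{sec:length}

\subsection{Fat Minors}

The following is the usual notion of a fat minor \cite{GP}, with a bound on the lengths of the paths involved.

\begin{defn}
Let $X$ be a metric space, let $G$ be a finite graph, and let $\e,R>0$.
\begin{enumerate}[label=(\roman*)]
\item An \emph{$(\e,R)$-copy of $G$ in $X$} assigns a point $c_v$ to each vertex $v$. To each edge $e=vw$ it assigns a path from $c_v$ to $c_w$, divided into three consecutive subpaths $B_{v,e}$, $P_e$, and $B_{w,e}$, each of length at most $R$. The sets $B_v=\{c_v\}\cup\bigcup_{e\ni v}B_{v,e}$ and $P_e$ are called the \emph{members} of the copy, and $B_v$ and $P_e$ are \emph{incident} if $v\in e$. We require any two different members that are not incident to be at distance at least $\e$.
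\item $X$ is \emph{sparse} if for all $\e,R>0$ there is an $n$ such that $X$ contains no $(\e,R)$-copy of the complete graph $K_n$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
The following are equivalent for a length space $X$.
\begin{enumerate}[label=(\roman*)]
\item $X$ is sparse.
\item $X$ is monadically stable.
\item Every subspace of $X$ is stable.
\item Every countable subspace of $X$ is NIP.
\end{enumerate}
\end{thm}

Subspaces carry the restricted metric. If $Y\subseteq X$, then the completion of $Y$ is a definable set in the expansion of the completion of $X$ by $d_1(x,Y)$. So (ii) implies (iii), which clearly implies (iv). The other two implications are Propositions~\ref{prop:stable} and~\ref{prop:IP}. First we check that copies can be moved between approximately isometric configurations.

\begin{lem}\label{lem:transfer}
Let $\e\leq 1$, let $Y$ be a metric space containing an $(\e,R)$-copy of $G$, and let $X$ be a length space. Suppose that each finite subset of $Y$ has a map into $X$ that changes $d_1$ by less than $\frac{\e}{16}$, as is the case when $Y\equiv X$. Then $X$ contains an $(\frac{\e}{2},2R+1)$-copy of $G$.
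\end{lem}

\begin{proof}
Cut each of the subpaths $B_{v,e}$ and $P_e$ into $k=\lceil 8R/\e\rceil$ parts of length at most $\frac{\e}{8}$. Map the points $c_v$ and the ends of these parts into $X$, and join the images of consecutive ends by paths of length less than $\frac{\e}{4}$. The new subpaths have length at most $\frac{k\e}{4}\leq 2R+1$. Each point of a new member is within $\frac{\e}{8}$ of the image of a point of the old member. So members that are not incident are at distance at least $\e-\frac{\e}{16}-\frac{\e}{4}>\frac{\e}{2}$.
\end{proof}

\subsection{Stability of Sparse Spaces}

To apply Lemma~\ref{lem:pieces}, we need a small set that separates the terms of a given indiscernible sequence from one another. This is an infinitary relative of the flatness theorems of \cite{PZ,BP,FLMPP}. We need separation with no error and at all scales at once, and we get it by working in an Ehrenfeucht-Mostowski model. There one can measure how much a point depends on each generator, and these quantities vary continuously along paths. A path from one generator to another must hand its dependence over from one index to a second, and varying these two indices produces a fat minor.

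\begin{prop}\label{prop:stable}
Every sparse length space is monadically stable.
\end{prop}

\begin{proof}
Let $X$ be a length space and suppose that some monadic expansion $\frk{M}$ of a model of $\mathrm{Th}(X)$ is unstable. We will show that $X$ is not sparse. We may assume that $\frk{M}$ is $\aleph_1$-saturated, so that it contains an infinite sequence of finite tuples ordered by a finitary formula $\varphi$. Write $d=\sup_nd_n$. The theory of $X$ says, for each $n$, that points at distance less than $n$ have approximate midpoints. By saturation and completeness, any two points of $\frk{M}$ at finite distance are joined by a geodesic. For $\tau\in[0,1]$ choose functions $g_\tau$ such that $\tau\mapsto g_\tau(x,y)$ is a constant speed geodesic from $x$ to $y$ whenever $d(x,y)<\infty$. No continuity in $x$ and $y$ is required.

We use the standard device of discrete Skolemization. Fix a countable dense set of finitary formulas that contains $\varphi$ and the atomic formulas and is closed under subformulas. Regard $\frk{M}$ as a discrete structure with a relation `$\chi(\bar x)\leq r$' for each $\chi$ in this set and each $r\in\Qb$, with the functions $g_\tau$, and with Skolem functions. This language has cardinality $\frk{c}$. Let $J$ be a dense linear order without endpoints that contains an increasing sequence of length $\lambda_*$, and let $I$ be the ordered sum $\Qb+J$. Form an Ehrenfeucht-Mostowski model generated by an indiscernible sequence $(\bar a_i)_{i\in I}$ that is ordered by $\varphi$. In it each $\chi$ takes a real value, given by a Dedekind cut. By induction on $\chi$, these values respect connectives and quantifiers. Identifying points at distance $0$ therefore gives a pre-structure $\frk{N}\equiv\frk{M}$.

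If $t$ is a term and $u=(u_1,\dots,u_k)$ is an increasing tuple from $I$, write $t(u)$ for the point of $\frk{N}$ represented by $t(\bar a_{u_1},\dots,\bar a_{u_k})$. A \emph{term path} is a Lipschitz map $[0,1]\to\frk{N}$ of the form $\tau\mapsto t_\tau(u)$, where the finite tuple $u$ does not depend on $\tau$. Since we may add dummy indices, term paths can be reversed and concatenated. The functions $g_\tau$ show that any two points at finite distance are joined by a geodesic that is a term path.

Let $S$ be the metric closure in $\frk{N}$ of the set of points $t(u)$ with $u\subseteq\Qb$. Then $|S|\leq\frk{c}$. Put two points of $\frk{N}\setminus S$ in the same piece if they are joined by a term path that avoids $S$. If $A$ is a union of pieces, $x\in A$, and $y\notin A$, then any term path from $x$ to $y$ meets $S$. Hence
\begin{equation}\label{eq:through}
d(x,y)=\inf_{s\in S}\big(d(x,s)+d(s,y)\big).
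\end{equation}
So the quantifier-free type of $\bar a\in A$ over $\frk{N}\setminus A$ is determined by its quantifier-free type over $S$, and we have a decomposition of $\frk{N}$. By Lemma~\ref{lem:pieces}, there are distinct $p,p'\in J$ and a term path $\tau\mapsto t_\tau(u)$ that runs from an entry of $\bar a_p$ to an entry of $\bar a_{p'}$ and avoids $S$. We may assume that $p$ is an entry of $u$. Let $R>0$ be a Lipschitz constant for the path.

For each entry $r$ of $u$ that lies in $J$, define
\[
f_r(\tau)=d_1(t_\tau(u),t_\tau(u')),
\]
where $u'$ is any increasing tuple that differs from $u$ exactly at the entry $r$. By indiscernibility and the symmetry of $d$, this does not depend on the choice of $u'$. The map $\tau\mapsto t_\tau(u')$ is also $R$-Lipschitz, so $f_r$ is continuous.

\emph{Claim:} For every $\tau\in[0,1]$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $s$ is a term and $r$ is not an entry of $v$, then $d(t_\tau(u),s(v))\geq\frac12f_r(\tau)$.
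\item $f_r(\tau)>0$ for some $r$.
\end{enumerate}

\emph{Proof of claim:} For (a), choose $r'>r$ so that no entry of $u$ or $v$ lies in $(r,r']$, and obtain $u'$ by replacing $r$ with $r'$. By indiscernibility, $t_\tau(u)$ and $t_\tau(u')$ are equally far from $s(v)$. Now use the triangle inequality.

For (b), suppose that all $f_r(\tau)$ vanish. Move the entries of $u$ that lie in $J$ down into $\Qb$ one at a time, starting with the smallest and keeping the tuple increasing. By indiscernibility, no step changes the value of $t_\tau$. So $t_\tau(u)\in S$, which is false. \hfill $\qed_{\text{claim}}$

By (a) we have $f_p(1)=0$, and $f_r(0)=0$ for all $r\neq p$. So $f_p(0)>0$ by (b). Let $\beta>0$ be the least zero of $f_p$. By (b) there is a $q\neq p$ with $f_q(\beta)>0$. Let $\alpha<\beta$ be the greatest zero of $f_q$ in $[0,\beta]$, and let $\gamma=\frac12(\alpha+\beta)$. By compactness there is an $\e>0$ such that
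\[
f_p\geq 2\e\ \text{ on }[\alpha,\gamma]\qquad\text{and}\qquad f_q\geq 2\e\ \text{ on }[\gamma,\beta].
\]

Fix $n\geq2$. Take disjoint open intervals of $J$ around $p$ and $q$ that contain no other entries of $u$. Choose distinct points $p_v$ in the first interval, one for each vertex $v$ of $K_n$, and distinct points $q_e$ in the second, one for each edge $e$. For $v\in e$, let $\sigma_{v,e}(\tau)$ be the value of $t_\tau$ at the tuple obtained from $u$ by replacing $p$ with $p_v$ and $q$ with $q_e$. By indiscernibility, all that we have said about $u$ holds for these tuples as well.

Since $f_q(\alpha)=0$, the point $c_v=\sigma_{v,e}(\alpha)$ does not depend on $e$. Since $f_p(\beta)=0$, we have $\sigma_{v,e}(\beta)=\sigma_{w,e}(\beta)$ for $e=vw$. So
\[
B_{v,e}=\sigma_{v,e}([\alpha,\gamma])\qquad\text{and}\qquad P_e=\sigma_{v,e}([\gamma,\beta])\cup\sigma_{w,e}([\gamma,\beta])
\]
are paths of length at most $R$ that fit together as required. By (a), each point of $B_v$ is at distance at least $\e$ from every point that can be written without the index $p_v$. This includes the points of $B_w$ for $w\neq v$ and the points of $P_e$ for $v\notin e$. Likewise each point of $P_e$ is at distance at least $\e$ from every point that can be written without $q_e$. This includes the points of $P_{e'}$ for $e'\neq e$.

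Thus $\frk{N}$ contains an $(\e,R)$-copy of $K_n$, where $\e$ and $R$ do not depend on $n$. By Lemma~\ref{lem:transfer}, $X$ is not sparse.
\end{proof}

The same ideas identify forking. For richly branching $\Rb$-trees it was described in \cite{CH}.

\begin{cor}
Let $T$ be the theory of a monadic expansion of a complete sparse length space, and let $\frk{M}\models T$. The components over $\frk{M}$ are the path components of $\frk{C}\setminus\frk{M}$. Hence $A\ind_{\frk{M}}B$ if and only if every path in $\frk{C}$ from $A$ to $B$ meets $\frk{M}$.
\end{cor}

\begin{proof}
Components are open, so each is a union of path components. Suppose that $a$ and $b$ lie in the same component but in different path components. Let $(a_\alpha b_\alpha)_{\alpha<\lambda}$ be a Morley sequence in $\tp(ab/\frk{M})$. Then $a_\alpha$ forks with $b_\beta$ over $\frk{M}$ exactly when $\alpha=\beta$. The union $A$ of the path components of the $a_\alpha$ contains no $b_\beta$, so it realizes at least $\lambda$ types over its complement. But $\frk{C}$ has geodesics, so (\ref{eq:through}) holds for $A$ with $\frk{M}$ in place of $S$. For large $\lambda$ this contradicts Lemma~\ref{lem:composition}.
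\end{proof}

\subsection{Coding Graphs in Subspaces}

A copy of a graph determines distances in that graph only up to a large factor, which is not enough to recognize edges. We get around this by using long subdivisions and making the subdivided edges almost equally long.

\begin{prop}\label{prop:IP}
A metric space that is not sparse has a countable subspace with the independence property.
\end{prop}

\begin{proof}
Fix $\e\leq1$ and $R$ such that $X$ contains $(2\e,R)$-copies of all complete graphs. In such a copy, the members at distance less than $\e$ from a given point are pairwise incident, so we can remove all of them by deleting one vertex. It follows that every finite graph has a $(2\e,R)$-copy at distance at least $\e$ from any prescribed finite subset of $X$.

Let $C=\lceil 2R/\e\rceil$, $L=2C+2$, and $D=8LC$. Let $h:[0,1]\to[1,D]$ be continuous, with $h=1$ on $[0,\frac{\e}{2}]$ and $h=D$ on $[\e,1]$. The \emph{cost} of a chain of points $z_0,\dots,z_k$ is $\sum_{l<k}h(d_1(z_l,z_{l+1}))$. A chain of cost less than $D$ has fewer than $D$ steps, all shorter than $\e$. Consider the formula
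\[
\rho(x,y)=\min_{1\leq k\leq D}\ \inf_{z_1,\dots,z_{k-1}}\ \sum_{l<k}h(d_1(z_l,z_{l+1})),\qquad\text{where }z_0=x\text{ and }z_k=y.
\]

\emph{Claim:} For each finite graph $H$ and finite $F\subseteq X$ there are a finite $Y_H\subseteq X$ at distance at least $\e$ from $F$, points $c_v\in Y_H$ for the vertices $v$ of $H$, and an integer $\ell\in[L,4LC]$ such that in $Y_H$, for $v\neq w$,
\[
\rho(c_v,c_w)\leq\ell+2C+1\ \text{ if $vw$ is an edge,}\qquad\rho(c_v,c_w)\geq\ell+2C+2\ \text{ otherwise.}
\]

\emph{Proof of claim:} Let $m$ be large and subdivide each edge of $K_m$ with $L$ new vertices. Take a $(2\e,R)$-copy of the resulting graph at distance at least $\e$ from $F$. Cut each of its subpaths into $C$ parts of length at most $\frac{\e}{2}$, and replace each member by the finite set of ends of its parts. Let $Z_v$ be the member that belongs to the original vertex $v$. Let $Q_{vw}$ be the union of the $2L+1$ members that lie between $Z_v$ and $Z_w$ along the subdivided edge $vw$. If we assign to each point a member containing it, then any chain of cost less than $D$ becomes a walk in which consecutive members are equal or incident.

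Let $\ell_{vw}$ be the least cost of a chain from a point of $Z_v$ to a point of $Z_w$ whose other points lie in $Q_{vw}$. Following the copy gives $\ell_{vw}\leq(L+1)C+2LC\leq4LC$. Since this is less than $D$, an optimal chain visits all of the intermediate members, so $\ell_{vw}\geq L$. By Ramsey's theorem we can identify the vertices of $H$ with original vertices so that $\lfloor\ell_{vw}\rfloor$ has a constant value $\ell$ on their pairs. Let $Y_H$ be the union of the $Z_v$ for the vertices $v$ of $H$ and the $Q_{vw}$ for the edges $vw$ of $H$.

Each point of $Z_v$ can be reached from $c_v$ at cost at most $C$, which gives the bound for edges. Suppose that $vw$ is not an edge. A chain in $Y_H$ from $c_v$ to $c_w$ of cost less than $D$ must traverse at least two subdivided edges, using disjoint sets of steps. So $\rho(c_v,c_w)\geq\min(D,2\ell)=2\ell\geq\ell+L$. \hfill $\qed_{\text{claim}}$

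Let $H_n$ be the bipartite membership graph between $n$ and its power set. Choose the sets $Y_{H_n}$ successively, at distance at least $\e$ from one another, and let $Y$ be their union. A chain that passes from one of these sets to another costs at least $D$, so the estimates of the claim hold in $Y$. Some value of $\ell$ occurs for infinitely many $n$. Therefore $\rho$ has the independence property in $Y$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Special Cases}\label{sec:cases}

Sparsity often holds for purely topological reasons, with no assumption on curvature or local compactness.

\begin{cor}\label{cor:examples}
The following length spaces are monadically stable, and so all of their subspaces are stable.
\begin{enumerate}[label=(\roman*)]
\item $\Rb$-trees.
\item Length spaces that have a continuous injection into a compact surface, and in particular into the plane.
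\item For fixed $n$, disjoint unions of finite graphs with no $K_n$ minor, where edges are segments of arbitrary positive lengths.
\item Ultraproducts of spaces of one of these kinds, with the surface or the number $n$ fixed.
\end{enumerate}
\end{cor}

\begin{proof}
In each case some complete graph has no $(\e,R)$-copy for any $\e$ and $R$.

\emph{(i):} The intersection graph of the six members of a copy of $K_3$ is a cycle of length $6$. The intersection graph of connected subsets of a tree has no induced cycle of length greater than $3$.

\emph{(ii):} The images of the members of a copy of $K_n$ are compact and path connected, and they are disjoint unless incident. Enlarge them to connected open sets with the same disjointness, and redraw the paths inside these sets as polygonal paths with the same ends. The result is a finite graph embedded in the surface with a $K_n$ minor. Euler's formula bounds $n$.

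\emph{(iii):} A copy of $K_n$ in a finite metric graph yields a $K_n$ minor.

\emph{(iv):} An ultraproduct of length spaces is a length space. Apply Lemma~\ref{lem:transfer} with $X$ the disjoint union of the factors.
\end{proof}

Since ultrametric spaces embed isometrically in $\Rb$-trees, part (i) contains both stability results of \cite{HIso}. Part (iv) includes every asymptotic cone of a graph that excludes a finite minor, as its finite configurations can be approximated in finite subgraphs and Lemma~\ref{lem:transfer} applies in the same way.

Stability is not a bi-Lipschitz invariant of metric spaces, as the spaces with distances $1$ and $2$ show. (These spaces are vacuously sparse, so they also show that Theorem~\ref{thm:main} needs its hypothesis.) Sparsity is evidently a bi-Lipschitz invariant, and we obtain the following.

\begin{cor}
If two length spaces are bi-Lipschitz homeomorphic and every subspace of one is stable, then every subspace of the other is stable.
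\end{cor}

Note that stability of $X$ alone does not imply sparsity. The unit ball of $\ell_2$ is stable, but the segments between its standard basis vectors give copies of all complete graphs with fixed $\e$ and $R$.

\section{Morley's Theorem for the Gromov-Hausdorff Distance}\label{sec:Morley}

A \emph{correlation} between two structures is a total surjective relation. We write $\frk{M}\approx\frk{N}$ if for every finite set of atomic formulas and every $\e>0$, some correlation between $\frk{M}$ and $\frk{N}$ changes the values of those formulas by at most $\e$. This is an equivalence relation. For bounded metric spaces it says that the Gromov-Hausdorff distance is $0$. A complete theory with non-compact models is \emph{approximately $\kappa$-categorical} if $\frk{M}\approx\frk{N}$ for any two of its models of density character $\kappa$.

For a standard example, take $\mathbb{Z}$ with the discrete metric, the successor relation, and the predicates $\cos n$ and $\sin n$. Its theory is monadically stable and approximately categorical in every uncountable cardinal, but it is not categorical in any.

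\begin{fact}[\cite{HIso}]\label{fact:dist}
There is a set of formulas $\Delta$, the finitary Gromov-Hausdorff-Kadets distortion system, such that
\[
\delta(\bar a,\bar b)=\sup_{\varphi\in\Delta}|\varphi(\bar a)-\varphi(\bar b)|
\]
has the following properties, for tuples of any length.
\begin{enumerate}[label=(\roman*)]
\item If $\frk{M}\approx\frk{N}$ and $\e>0$, then there is a correlation between them such that $\delta(\bar a,\bar b)<\e$ for all correlated tuples $\bar a$ and $\bar b$.
\item Every formula is uniformly continuous with respect to $\delta$.
\item $\Delta$ is closed under renaming variables, and its formulas have a common modulus of uniform continuity.
\item For all $\bar a$, $\bar b$, and $a$ in $\frk{C}$ there is a $b\in\frk{C}$ with $\delta(\bar aa,\bar bb)=\delta(\bar a,\bar b)$.
\end{enumerate}
\end{fact}

We write $\delta_A(\bar a,\bar b)$ for $\delta(A\bar a,A\bar b)$.

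\begin{lem}\label{lem:unions}
Let $T$ be complete and monadically stable, and let $\frk{M}\models T$.
\begin{enumerate}[label=(\roman*)]
\item If the models $\frk{N}_i\succeq\frk{M}$ are independent over $\frk{M}$, then $\bigcup_i\frk{N}_i\preceq\frk{C}$.
\item If $\bar a_1,\dots,\bar a_k$ are independent over $\frk{M}$, and so are $\bar b_1,\dots,\bar b_k$, then
\[
\delta_{\frk{M}}(\bar a_1\dots\bar a_k,\bar b_1\dots\bar b_k)\leq\sum_i\delta_{\frk{M}}(\bar a_i,\bar b_i).
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i):} By (\ref{eq:far}), a Cauchy sequence in the union either has a subsequence in one $\frk{N}_i$ or converges to a point of $\frk{M}$. So the union is closed. Let $\bar a$ be a tuple in the union and let $c\in\frk{C}$. No component meets two of the models. So for some $i$ we can write $\bar a=\bar a'\bar a''$ with $\bar a'\in\frk{N}_i$ and $\bar a''\ind_{\frk{M}}\frk{N}_ic$. For any formula $\varphi$, the function $\varphi(x,\bar a',\bar a'')$ agrees on $\frk{N}_i\cup\{c\}$ with a formula over $\frk{M}\bar a'$, by definability of $\tp(\bar a''/\frk{M})$. Hence its value at $c$ is approximated by its values on $\frk{N}_i$, and the Tarski-Vaught test applies.

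\emph{(ii):} By stationarity we may assume that all $2k$ tuples are independent. Replace $\bar a_i$ with $\bar b_i$ for one $i$ at a time. The other tuples are jointly independent from $\bar a_i\bar b_i$, so by finite satisfiability they can be treated as parameters from $\frk{M}$. Thus the $i$th step contributes at most $\delta_{\frk{M}}(\bar a_i,\bar b_i)$.
\end{proof}

\begin{thm}\label{thm:Morley}
If a monadically stable theory is approximately $\kappa$-categorical for some uncountable $\kappa$, then it is approximately $\lambda$-categorical for every uncountable $\lambda$.
\end{thm}

\begin{proof}
In the three claims below, $\frk{M}$ is an arbitrary separable model. Components, conjugates, and independence are taken over $\frk{M}$.

\emph{Claim 1:} If $b$ is in the component of $a$, then $b\in\acl(\frk{M}a)$.

\emph{Proof of claim:} Suppose not, and let $\psi(x,y,\bar m)$ witness that $a$ forks with $b$. Let $(a_i)_{i<\omega_1}$ be independent conjugates of $a$. For some $\eta>0$ and each $i$ there is an $\eta$-separated family $(b_{ij})_{j<\omega_1}$ with $a_ib_{ij}\equiv_{\frk{M}}ab$. The $a_i$ lie in different components, so $\psi(a_k,b_{ij},\bar m)$ is $1$ if $k=i$ and is $0$ otherwise. All of these elements lie in some model of density character $\kappa$.

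Let $\frk{N}$ be the union of $\kappa$ independent conjugates of a separable proper elementary extension of $\frk{M}$. By Lemma~\ref{lem:unions}(i) it is a model, and it has density character $\kappa$. Approximate categoricity gives $\bar m'$, $a_i'$, and $b'_{ij}$ in $\frk{N}$ such that $(b'_{ij})_j$ is $\frac{\eta}{2}$-separated for each $i$, and such that $\psi(a'_k,b'_{ij},\bar m')$ is greater than $\frac34$ if $k=i$ and less than $\frac14$ otherwise.

The functions $\psi(a'_i,y,\bar m')$ on $\frk{M}$ are given by formulas over $\frk{M}$, and such formulas form a separable space in the uniform norm. So there are $i\neq k$ whose functions are within $\frac14$ of each other on $\frk{M}$. Some $b'_{ij}$ lies outside finitely many of the separable conjugates that together contain $a'_ia'_k\bar m'$, and so is independent from that tuple. By finite satisfiability, $\psi(a'_i,b'_{ij},\bar m')$ and $\psi(a'_k,b'_{ij},\bar m')$ are within $\frac14$ of each other. This is a contradiction. \hfill $\qed_{\text{claim}}$

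It follows that each component is separable and is contained in every model $\frk{N}\succeq\frk{M}$ that meets it. Conversely, the union of $\frk{M}$ with any small set of components is a model. It is closed because components are open, and it passes the Tarski-Vaught test by finite satisfiability.

\emph{Claim 2:} For every component $C$, every $a\notin\frk{M}$, and every $\e>0$, there is a $c\in C$ with $\delta_{\frk{M}}(a,c)<3\e$.

\emph{Proof of claim:} Let $\frk{N}_C$ be the union of $\frk{M}$ with $\kappa$ distinct conjugates of $C$. If $A\subseteq\frk{N}_C$ is countable, then all conjugates that miss $A$ realize the same types over $A$. So $\frk{N}_C$ is $\delta_A$-separable, by Fact~\ref{fact:dist}(iii). Every model of density character $\kappa$ has this property, since a correlation as in Fact~\ref{fact:dist}(i) would carry a countable set $A$ and an uncountable $\delta_A$-separated family to a configuration of the same kind in $\frk{N}_C$. Any $\aleph_1$ elements lie with $\frk{M}$ in such a model, so $\frk{C}$ is $\delta_{\frk{M}}$-separable.

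Choose countably many components whose union with $\frk{M}$ is $\delta_{\frk{M}}$-dense in $\frk{C}$. Let $\frk{N}'$ be the union of $\frk{M}$ with $\kappa$ distinct conjugates of each of them. Then $\frk{N}'$ is $\delta_A$-dense in $\frk{C}$ for every countable $A\subseteq\frk{N}'$. Indeed, an element outside $\frk{N}'$ is independent from $A$. It is $\delta_{\frk{M}}$-close to an element of $\frk{N}'$ that is also independent from $A$, and Lemma~\ref{lem:unions}(ii) applies.

Take a correlation between $\frk{N}_C$ and $\frk{N}'$ as in Fact~\ref{fact:dist}(i). Let $\bar m$ enumerate a countable dense subset of $\frk{M}\subseteq\frk{N}_C$, and let $\bar m'\in\frk{N}'$ be correlated with it. By Fact~\ref{fact:dist}(iv) and the density just shown, there is an $a'\in\frk{N}'$ with $\delta(\bar ma,\bar m'a')<2\e$. If $c\in\frk{N}_C$ is correlated with $a'$, then $\delta_{\frk{M}}(a,c)<3\e$. We may assume that $\e$ is small. Then Fact~\ref{fact:dist}(ii) for the metric shows that $d(c,\frk{M})$ is close to $d(a,\frk{M})$, so $c\notin\frk{M}$. Some conjugate of $c$ therefore lies in $C$. \hfill $\qed_{\text{claim}}$

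\emph{Claim 3:} Let each of $\frk{A}$ and $\frk{B}$ be the union of $\frk{M}$ with $\aleph_0$ components, and let $\e>0$. There is a relation $R\subseteq\frk{A}\times\frk{B}$ with dense domain and dense range such that $\delta_{\frk{M}}(\bar a,\bar b)<\e$ for all finite $R$-related tuples $\bar a$ and $\bar b$.

\emph{Proof of claim:} We go back and forth between countable dense sets. Suppose that $\delta_{\frk{M}}(\bar a,\bar b)<\e$ and $a\in\frk{A}$. Fact~\ref{fact:dist}(iv) gives $b\in\frk{C}$ with $\delta_{\frk{M}}(\bar aa,\bar bb)<\e$. If $b\in\frk{B}$, we are done. Otherwise $b$ is independent from $\bar b$. By Claim 2, a component of $\frk{B}$ that misses $\bar b$ contains elements $b'$ with $\delta_{\frk{M}}(b,b')$ arbitrarily small. By Lemma~\ref{lem:unions}(ii), one of them satisfies $\delta_{\frk{M}}(\bar aa,\bar bb')<\e$. The other direction is symmetric. \hfill $\qed_{\text{claim}}$

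Now let $\frk{N}_1$ and $\frk{N}_2$ be models of uncountable density character $\lambda$. Some third such model contains a separable elementary substructure of each, so by transitivity we may assume that $\frk{N}_1$ and $\frk{N}_2$ contain a common separable model $\frk{M}$. Components are open and separable, so each $\frk{N}_i$ contains exactly $\lambda$ of them. On each side, divide the components into $\lambda$ groups of size $\aleph_0$. Match the groups, apply Claim 3 to each matched pair, and let $R$ be the union of the resulting relations $R_\alpha$.

A pair of $R$-related $k$-tuples splits into at most $k$ blocks that come from different $R_\alpha$, and on each side these blocks are independent. By Lemma~\ref{lem:unions}(ii), the two tuples are at $\delta$-distance at most $k\e$. So, given finitely many atomic formulas, we can make $R$ change their values as little as we like by taking $\e$ small. Finally, $R$ has dense domain and range, so a small metric neighborhood of $R$ is a correlation that does nearly as well. Hence $\frk{N}_1\approx\frk{N}_2$.
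\end{proof}

The last step works because errors accumulate only over the boundedly many components that a $k$-tuple can meet. We have no substitute for this in general.

\begin{quest}
Does Theorem~\ref{thm:Morley} hold, for the relation $\approx$, without the assumption of monadic stability?
\end{quest}

\section{A Sparse Space with No Discrete Approximation}\label{sec:example}

It is known that the Hilbert sphere cannot be approximated by stable discrete structures \cite{BHHLT}, or even by NIP ones \cite{BKT}. Those obstructions come from spheres and tori of high dimension. Here we give a monadically stable example built from metric graphs. It uses graphs of large girth and large chromatic number, which also serve as obstructions to quasi-isometries in \cite{DHH}. We will need the following standard argument about iterated line digraphs (see \cite{HE}).

\begin{lem}\label{lem:Ramsey}
For all $1\leq\ell<m$ and $c\geq1$ there is a $\chi$ with the following property. Let $G$ be a finite graph of chromatic number greater than $\chi$ whose vertices are linearly ordered. For any $c$-coloring of the increasing paths with $\ell$ edges, there is an increasing path with $m$ edges that is homogeneous, i.e., all of whose subpaths with $\ell$ edges have the same color.
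\end{lem}

\begin{proof}
Suppose that there is no such path. For an increasing path $P$ with $\ell-1$ edges and a color $i$, let $n_i(P)<m$ be the largest number of $\ell$-edge subpaths in a homogeneous increasing path of color $i$ that ends with $P$ (or $0$ if there is none). If an increasing $\ell$-edge path of color $i$ begins with $P$ and ends with $P'$, then $n_i(P')>n_i(P)$. So $P\mapsto(n_i(P))_i$ is an $m^c$-coloring of the $(\ell-1)$-edge paths with no homogeneous $\ell$-edge path. Repeating this step, we reach a proper coloring of the vertices, and the number of colors depends only on $\ell$, $m$, and $c$.
\end{proof}

For each $k\geq1$, use Erd\H{o}s's theorem \cite{Erdos} to choose a finite graph $G_k$ of girth at least $20k^2$ whose chromatic number is large enough for Lemma~\ref{lem:Ramsey} with $\ell=5k$, $m=10k$, and $c=4^{5k+1}$.

\begin{defn}
Make each edge of $G_k$ a segment of length $\frac1k$. Let $X_*$ be the geodesic space obtained from the disjoint union of the $G_k$ by joining every vertex to one new point $o$ with a segment of length $2$.
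\end{defn}

The diameter of $X_*$ is at most $5$. The ends of a path in $G_k$ with $j\leq5k$ edges are at distance $\min(\frac jk,4)$.

\begin{prop}
$X_*$ is sparse, and therefore monadically stable.
\end{prop}

\begin{proof}
Consider an $(\e,R)$-copy of $K_{n+1}$ with $n\geq3$. Deleting one vertex gives a copy of $K_n$ that avoids $o$. It is connected, so it lies in a single $G_k$ together with the segments attached to it. Three of its vertices give a copy of $K_3$ of total length at most $9R$. As in Corollary~\ref{cor:examples}(i), the union of this copy is not a tree, so it contains a cycle of $G_k$. Hence $20k\leq9R$. The $n$ points $c_v$ are therefore $\e$-separated in a compact set that depends only on $R$, which bounds $n$.
\end{proof}

\begin{thm}\label{thm:example}
Let $\frk{D}$ be a discrete structure and let $\theta(\bar x,\bar y)$ be a real-valued formula. Suppose that each finite subset of $X_*$ has a map $f$ to tuples in $\frk{D}$ such that $|\theta(f(x),f(y))-d(x,y)|<\frac12$ for all $x$ and $y$ in it. Then $\frk{D}$ is unstable.
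\end{thm}

\begin{proof}
The type spaces of $\frk{D}$ are totally disconnected, so some discrete formula $E(\bar x,\bar y)$ holds when $\theta\leq\frac32$ and fails when $\theta\geq\frac52$. We will show that $E$ has binary trees of every finite height.

Fix $k$, order the vertices of $G_k$, and let $f$ be a map on them as in the statement. Color each increasing path $v_0,\dots,v_{5k}$ by the truth values of $E(f(v_0),f(v_j))$ and $E(f(v_j),f(v_0))$ for $j\leq5k$. The first half of a homogeneous path with $10k$ edges is a path $v_0,\dots,v_{5k}$ on which the truth value of $E(f(v_s),f(v_t))$ depends only on $t-s$. Call this value $e(t-s)\in\{0,1\}$. We have $e(j)=1$ for $|j|\leq k$ and $e(j)=0$ for $3k\leq j\leq5k$.

By van der Waerden's theorem there are numbers $N_0=1$, $N_1$, $N_2,\dots$ such that any $2$-coloring of an arithmetic progression with $N_{i+1}-1$ terms has a monochromatic progression with $N_i$ terms.

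\emph{Claim:} If $P\subseteq[0,k]$ is a progression with $N_{i+1}$ terms, then there is a $t\in[0,5k]$ such that both $\{s\in P:e(t-s)=0\}$ and $\{s\in P:e(t-s)=1\}$ contain progressions with $N_i$ terms.

\emph{Proof of claim:} Let $h\leq k$ be the common difference of $P$. Let $t$ be the least non-negative multiple of $h$ for which the first set contains such a progression. Any multiple of $h$ in $[4k,5k]$ has this property and $0$ does not, so $0<t\leq5k$. Color $P\setminus\{\max P\}$ by $s\mapsto e(t-h-s)$. There is a monochromatic progression $Q$ with $N_i$ terms, and its color is $1$ by the minimality of $t$. Then $Q+h$ lies in the second set. \hfill $\qed_{\text{claim}}$

If $k\geq N_n$, then applying the claim recursively gives a binary tree of height $n$ for $E$. So $E$ is unstable.
\end{proof}

In particular, no model of $\mathrm{Th}(X_*)$ is at Gromov-Hausdorff distance less than $\frac14$ from a metric space whose metric is given by a formula in a stable discrete structure. So although the stable theories form a closed set in the Gromov-Hausdorff metric on theories \cite{HIso}, the closure of the stable discrete theories does not even contain all monadically stable geodesic spaces.

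\end{document}
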